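\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{times}
\usepackage[breaklinks]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that deterministic jumps speed up Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Diaconis proved that a large class of Markov chains mix in logarithmic time once their steps are interleaved with almost any fixed bijection. We give a short proof that uses no eigenvalues and relies on no outside theorem. It yields a better rate of convergence. It also finds the worst-case fraction of exceptional bijections up to a constant in the exponent, which corrects the original estimate when some transition probabilities are very small.
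\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let a particle move on the cycle $\zz_n$ by adding $0$, $1$ or $-1$, each with probability $1/3$. It needs about $n^2$ steps to become nearly uniform. The obstruction is that an arc has only two neighbors, however long it is. Now fix a permutation of the cycle and apply it before every step. A typical permutation scatters every long arc. More is true: it scatters every union of a few long arcs, because there are so few such sets. The mixing time then drops to order $\log n$.

Chatterjee and Diaconis \cite{cd} proved that the same thing happens for general chains with uniform stationary distribution. The purpose of this note is to prove their result with one induction and one counting argument. The statements are in Section \ref{results}, earlier work is discussed in Section \ref{review}, and the ideas are outlined in Section \ref{sketch}. Sections \ref{proof1} and \ref{proof2} contain the two proofs. The last section deals with very small transition probabilities.

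\section{Speedup by bijections}\label{results}
The setting is that of \cite{cd}. Throughout, $P=(p_{ij})$ is a transition matrix on a set $S$ of size $n\ge 2$, such that
\begin{enumerate}
\item $P$ is irreducible,
\item $p_{ij}>0$ if and only if $p_{ji}>0$,
\item all diagonal entries of $P$ are positive, and
\item the uniform distribution $\mu$ is stationary for $P$.
\end{enumerate}
Write $\delta$ for the smallest positive entry of $P$. Each row has at least two positive entries, so $\delta\le 1/2$. For $A\subseteq S$, put
\[
\me(A) := \{j\in S: p_{ij}>0 \text{ for some } i\in A\}\supseteq A.
\]
Given a bijection $f:S\to S$, let $Q$ be the transition matrix with entries $q_{ij}=p_{f(i)j}$. Thus a step of $Q$ is a jump by $f$ followed by a step of $P$. Both $P$ and $Q$ are doubly stochastic. Let $\mu_i^k$ be the law of the $Q$-chain at time $k$, started from $i$. We say that $f$ is \emph{$\ep$-expanding} if
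\begin{equation}\label{expcond}
|\me\circ f\circ\me(A)|\ge (1+\ep)|A| \quad\text{whenever } |A|\le n/2.
\end{equation}

The first theorem says that expansion forces fast mixing.
\begin{thm}\label{thm1}
If $f$ is $\ep$-expanding for some $\ep\in(0,1)$, then for all $i\in S$ and $k\ge 0$,
\[
\|\mu_i^k-\mu\|_{TV}\le \frac{\sqrt n}{2}\biggl(1-\frac{\ep^2\delta^2}{12}\biggr)^{\lfloor k/2\rfloor}.
\]
\end{thm}

The second says that expansion is typical.
\begin{thm}\label{thm2}
The fraction of bijections that are not $(\delta/32)$-expanding is at most $(\delta n)^{-1/(8\delta)}$. It is zero if $\delta n\le 64$.
\end{thm}

So for all bijections outside this fraction, the mixing time is $O(\delta^{-4}\log n)$. For comparison, Theorems 2.1 and 2.2 of \cite{cd} make the following three assertions, in which $C_1,C_2>0$ and $C_3\in(0,1)$ are universal constants.
\begin{enumerate}
\item[(I)] If $f$ is $\ep$-expanding with $\ep\in(0,1)$, then for all $i\in S$ and $k\ge1$,
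\begin{equation}\label{cdbound}
\|\mu_i^k-\mu\|_{TV}\le \frac{\sqrt n}{2}\biggl(1-\frac{\ep^2\delta^8}{2}\biggr)^{(k-2)/4}.
\end{equation}
\item[(II)] At most a fraction $C_1n^{-C_2/\delta}$ of bijections fail to be $C_3\delta$-expanding.
\item[(III)] At most a fraction $C_1n^{-C_2/\delta}$ of bijections fail to satisfy \eqref{cdbound}, for all $i$ and $k$, with $\ep=C_3\delta$.
\end{enumerate}

\begin{cor}\label{cor}
Take $C_1=1$, $C_2=1/16$ and $C_3=1/32$. Then \textup{(I)} and \textup{(III)} hold for every $P$, and \textup{(II)} holds whenever $\delta\ge n^{-1/2}$.
\end{cor}

Some restriction on $\delta$ is unavoidable in (II), since that assertion is false when $\delta$ is a large constant multiple of $1/n$. The proof in \cite{cd} absorbs a term $e^{-C\sqrt n}$ from its Lemma 6.8 into $n^{-C_2/\delta}$. This is legitimate when $1/\delta=O(\sqrt n/\log n)$, and in particular in the main case of interest, where $\delta$ is fixed. The form of (II) that is valid for all $\delta$ has $\delta n$ in place of $n$, as in Theorem \ref{thm2}. The next result shows that this form cannot be improved, apart from constants.

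\begin{prop}\label{sharp}
Let $c\in(0,1)$, $0<\delta\le 1/3$ and $n\ge 10/(c\delta)$. Let $P$ be the walk on $\zz_n$ with $p_{i,i\pm1}=\delta$ and $p_{ii}=1-2\delta$. Then at least a fraction $(\delta n)^{-5/(c\delta)}$ of bijections are not $c\delta$-expanding.
\end{prop}

To contradict (II), take $c=C_3$ and $\delta=10/(cn)$. The exceptional fraction is then at least $(10/c)^{-n/2}$, which exceeds $C_1n^{-C_2cn/10}$ for large $n$.

\section{Related earlier work}\label{review}
Speedup by a deterministic map goes back to Chung, Diaconis and Graham \cite{cdg}, who studied doubling on $\zz_n$. The formulation above, including condition \eqref{expcond}, is due to Chatterjee and Diaconis \cite{cd}. We quote the arXiv text of their paper; the journal also published a correction, which we have not been able to compare with it. They prove (I) by passing to a reversible chain and applying Cheeger's inequality. For (II) they count the sets with a given boundary by studying the components left when that boundary is deleted.

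The union bound behind (II), which we also use, is due to Ganguly and Peres \cite{gp}. They worked on a path, where a set with small boundary is described by a short list of intervals. Lemma \ref{count} below carries this description over to any connected graph by means of a spanning tree. That a cut is determined by its edges in a spanning tree is classical. Goyal, Rademacher and Vempala \cite{grv} use this fact in a union bound for random spanning trees, and Krivelevich, Reichman and Samotij \cite{krs} give a different encoding for connected sets with small boundary.

Our proof of Theorem \ref{thm1} is an instance of the evolving set method of Morris and Peres \cite{mp}, which is closely related to work of Lov\'asz and Simonovits \cite{ls}. The weight $\sqrt{x(1-x)}$, and the use of evolving sets for vertex expansion and for chains that are not lazy, appear in papers of Montenegro \cite{m1,m2}; see also \cite[Theorem 4.6 and Example 5.3]{m3}. No novelty is claimed for this technique. The case needed here is short enough to prove in full.

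Ben-Hamou and Peres \cite{bp} improved the mixing time $O(\ep^{-2}\delta^{-8}\log n)$ given by (I) to $O(\ep^{-2}\delta^{-4}\log n)$. Theorem \ref{thm1} gives $O(\ep^{-2}\delta^{-2}\log n)$. Their main theorem is much finer than ours in another direction: under mild assumptions, a random bijection produces cutoff at an entropic time. Related results are the eigenvalue bound of Bordenave, Qiu and Zhang \cite{bqz} and the cutoff theorem of Hermon, Sly and Sousi \cite{hss}. These three results on random perturbations need longer arguments, and they do not assert (II).

\section{Proof sketch}\label{sketch}
For Theorem \ref{thm1}, start the chain from the indicator of a set $A$. Two steps later, this indicator has become an average of indicators of its level sets. The mean size of these sets is $|A|$, but by \eqref{expcond}, a proportion $\delta^2$ of them are noticeably larger. So the mean of the concave weight $\sqrt{|A|(n-|A|)}$ falls by a fixed factor. This weight bounds the distance from stationarity, and induction finishes the proof. Nothing needs to be symmetrized, and Cheeger's inequality is not used.

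For Theorem \ref{thm2}, a set $A$ can violate \eqref{expcond} only if both $A$ and $f(A)$ have small boundary. A set with small boundary is specified by the few places where its indicator changes along a spanning tree. Consequently, among the $M$ sets of a given size, at most $M^{1/4}$ have small boundary. The chance that $f$ sends one of them to another is at most $M^{1/4}M^{1/4}/M=M^{-1/2}$.

\section{Proof of Theorem \ref{thm1}}\label{proof1}
Regard $\mu$ and the indicators $1_A$ as row vectors, and set
\[
w(A):=\sqrt{|A|(n-|A|)},\qquad \theta:=1-\frac{\ep^2\delta^2}{12}.
\]

\begin{lmm}\label{level}
If $1\le |A|\le n/2$, there is a random set $B\subseteq S$ such that
\[
\ee\, 1_B=1_AQ^2,\qquad \ee|B|=|A|,\qquad \ee\, w(B)\le \theta\, w(A).
\]
\end{lmm}
\begin{proof}
Let $h:=1_AQ^2$. As $Q^2$ is doubly stochastic, the entries of $h$ lie in $[0,1]$ and add up to $|A|$. Take $U$ uniform on $(0,1)$ and $B:=\{j: h(j)>U\}$. Then $\ee\,1_B=h$ and $\ee|B|=|A|$. The variables $X:=|B|/|A|$ and $Y:=(n-|B|)/(n-|A|)$ both have mean $1$, so
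\begin{equation}\label{identity}
\frac{\ee\, w(B)}{w(A)}=\ee\sqrt{XY}=1-\frac12\,\ee\bigl(\sqrt X-\sqrt Y\bigr)^2.
\end{equation}
Every positive entry of $h$ is at least $\delta^2$. Hence on the event $U<\delta^2$, the set $B$ is the whole support of $h$, which is $\me\circ f\circ\me(f(A))$. Applying \eqref{expcond} to $f(A)$, we get $X\ge1+\ep$ and $Y\le 1$ on this event, and therefore
\[
\sqrt X-\sqrt Y\ge \sqrt{1+\ep}-1\ge\frac{\ep}{1+\sqrt2}\ge\frac{\ep}{\sqrt6}.
\]
The event has probability $\delta^2$, so \eqref{identity} is at most $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $v_A:=1_A-|A|\mu$. We show by induction on $k$ that
\begin{equation}\label{induct}
\|v_AQ^k\|_1\le\theta^{\lfloor k/2\rfloor}\,w(A)\quad\text{for all }A\subseteq S.
\end{equation}
Multiplication by $Q$ does not increase the $\ell^1$ norm of a row vector, and $\|v_A\|_1=2w(A)^2/n\le w(A)$. This settles $k=0$ and $k=1$.

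Assume \eqref{induct} for $k$; we prove it for $k+2$. Both sides vanish for $A=\emptyset$, and neither changes when $A$ is replaced by its complement. So we may suppose that $1\le|A|\le n/2$. With $B$ as in Lemma \ref{level}, we have $v_AQ^2=\ee\, v_B$, because $\mu Q=\mu$. Thus
\[
\|v_AQ^{k+2}\|_1\le \ee\|v_BQ^k\|_1\le\theta^{\lfloor k/2\rfloor}\,\ee\, w(B)\le\theta^{\lfloor k/2\rfloor+1}\,w(A).
\]
This proves \eqref{induct}. For $A=\{i\}$, its left side is $2\|\mu_i^k-\mu\|_{TV}$, and $w(A)\le\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}
Let $\ep:=\delta/32$ and $\partial A:=\me(A)\setminus A$. Call $A$ \emph{thin} if $1\le|A|\le n/2$ and $|\partial A|<\ep|A|$. Irreducibility gives $|\partial A|\ge1$ for such a set, so a thin set has more than $32/\delta$ elements. We will use the elementary bounds
\begin{equation}\label{binom}
\binom nm\ge\Bigl(\frac nm\Bigr)^m,\qquad \sum_{0\le j\le s}\binom nj\le\Bigl(\frac{en}{s}\Bigr)^s,
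\end{equation}
for integer $1\le m\le n$ and real $0<s\le n$. (For the second, note that $(s/n)^s$ times the sum is at most $(1+s/n)^n\le e^s$.)

\begin{lmm}\label{count}
For $1\le m\le n/2$, there are at most $\binom nm^{1/4}$ thin sets of size $m$.
\end{lmm}
\begin{proof}
Consider the graph on $S$ in which distinct $i$ and $j$ are adjacent when $p_{ij}>0$. It is connected. Its degrees are at most $1/\delta-1$, since a row of $P$ has at most $1/\delta$ positive entries, one of them on the diagonal. Fix a rooted spanning tree. Given $A$, mark the root if it lies in $A$, and mark any other vertex if $1_A$ takes different values at that vertex and at its parent. The marks determine $A$, as one sees by working outward from the root.

Let $A$ be thin, of size $m$. The marks other than the root correspond to distinct edges between $A$ and $\partial A$. So the number of marks is at most
\[
1+\Bigl(\frac1\delta-1\Bigr)|\partial A|\le\frac{|\partial A|}{\delta}<\frac m{32}.
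\]
By \eqref{binom} and the inequality $32e<2^7\le(n/m)^7$, the number of possible markings is at most
\[
\Bigl(\frac{32en}{m}\Bigr)^{m/32}\le\Bigl(\frac nm\Bigr)^{m/4}\le\binom nm^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The set $\me\circ f\circ\me(A)$ contains both $f(\me(A))$ and $\me(f(A))$. So if $A$ violates \eqref{expcond}, then both $A$ and $f(A)$ are thin. Choose $f$ uniformly at random. For two given sets $A$ and $B$ of size $m$, the probability that $f(A)=B$ is $1/\binom nm$. Summing over pairs of thin sets and using Lemma \ref{count}, we see that \eqref{expcond} fails with probability at most
\[
\sum_{32/\delta<m\le n/2}\binom nm^{-1/2}.
\]
If $\delta n\le64$, the sum is empty. Otherwise let $d:=\lfloor1/\delta\rfloor\ge 1/(2\delta)$. Every $m$ in the sum satisfies $d\le m\le n/2$, so by \eqref{binom},
\[
\binom nm\ge 2^m\qquad\text{and}\qquad\binom nm\ge\binom nd\ge(\delta n)^{1/(2\delta)}.
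\]
Hence the $m$th term is at most $2^{-m/4}(\delta n)^{-1/(8\delta)}$. Since $32/\delta\ge 64$ and $\sum_{m>64}2^{-m/4}<1$, the theorem follows.
\end{proof}

\section{Small transition probabilities}\label{small}
It remains to convert the two theorems into the form stated in \cite{cd}, and to check the example.

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (I) follows from Theorem \ref{thm1}, because $\delta^2/12\ge\delta^8/2$ and $\lfloor k/2\rfloor\ge(k-2)/4$. If $\delta\ge n^{-1/2}$, then $\delta n\ge\sqrt n$, so Theorem \ref{thm2} gives (II), and then (I) gives (III).

If $\delta<n^{-1/2}$, then for every $f$ and every $A$ with $1\le|A|\le n/2$,
\[
|\me\circ f\circ\me(A)|\ge|\me(A)|\ge|A|+1\ge(1+\delta^2)|A|.
\]
So Theorem \ref{thm1} applies to every bijection, with $\ep=\delta^2$. As $\delta^6/12\ge C_3^2\delta^{10}/2$, assertion (III) holds in this case with no exceptional bijections at all.
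\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $A$ be an arc with $m:=\lfloor4/(c\delta)\rfloor+1$ points. Since $c\delta\le1/3$,
\[
e/\delta\le m+2\le 5/(c\delta)\le n/2.
\]
If $f$ maps the arc $\me(A)$ onto itself, then $|\me\circ f\circ\me(A)|=m+4<(1+c\delta)m$, so $f$ is not $c\delta$-expanding. By \eqref{binom}, the fraction of such $f$ is
\[
\binom n{m+2}^{-1}\ge\Bigl(\frac{m+2}{en}\Bigr)^{m+2}\ge(\delta n)^{-5/(c\delta)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} A.~Ben-Hamou and Y.~Peres. Cutoff for permuted Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59} (2023). arXiv:2104.03568.

\bibitem{bqz} C.~Bordenave, Y.~Qiu and Y.~Zhang. Spectral gap of sparse bistochastic matrices with exchangeable rows. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} (2020).

\bibitem{cd} S.~Chatterjee and P.~Diaconis. Speeding up Markov chains with deterministic jumps. \emph{Probab. Theory Related Fields} \textbf{178} (2020), 1193--1214; correction, \textbf{181} (2021), 377--400. arXiv:2004.11491.

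\bibitem{cdg} F.~R.~K.~Chung, P.~Diaconis and R.~L.~Graham. Random walks arising in random number generation. \emph{Ann. Probab.} \textbf{15} (1987), 1148--1165.

\bibitem{gp} S.~Ganguly and Y.~Peres. Permuted random walk exits typically in linear time. arXiv:1405.3290 (2014).

\bibitem{grv} N.~Goyal, L.~Rademacher and S.~Vempala. Expanders via random spanning trees. In \emph{Proc. 20th ACM--SIAM Symposium on Discrete Algorithms} (2009). arXiv:0807.1496.

\bibitem{hss} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} \textbf{50} (2022).

\bibitem{krs} M.~Krivelevich, D.~Reichman and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.} \textbf{29} (2015). arXiv:1307.4884.

\bibitem{ls} L.~Lov\'asz and M.~Simonovits. The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume. In \emph{Proc. 31st Symposium on Foundations of Computer Science} (1990), 346--354.

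\bibitem{m1} R.~Montenegro. Duality and evolving set bounds on mixing times. arXiv:math/0607031 (2006).

\bibitem{m2} R.~Montenegro. Sharp edge, vertex, and mixed Cheeger type inequalities for finite Markov kernels. arXiv:math/0606167 (2006).

\bibitem{m3} R.~Montenegro. Eigenvalues of non-reversible Markov chains: their connection to mixing times, reversible Markov chains, and Cheeger inequalities. arXiv:math/0604362 (2006).

\bibitem{mp} B.~Morris and Y.~Peres. Evolving sets, mixing and heat kernel bounds. \emph{Probab. Theory Related Fields} \textbf{133} (2005), 245--266.

\end{thebibliography}

\end{document}
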